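\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\newtheorem{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{{\rm(\theenumi)}}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbf C}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bu}{\mathbf U}
\newcommand{\bor}{\mathbf r}
\newcommand{\boi}{\mathbf i}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\ep}{\epsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{Twisted Weyl modules and the principal $\lie{sl}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chari, Fourier and Senesi on Weyl modules for twisted loop algebras. The reduction to subalgebras of rank one is replaced by a calculation with one principal $\lie{sl}_2$--triple, which is fixed by the diagram automorphism. The resulting argument is the same in all types, including $A_{2n}^{(2)}$ and the untwisted types.
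\end{abstract}

\maketitle

\section{Introduction}

Chari and Pressley \cite{CP} defined the Weyl modules of a loop algebra $L(\lie g)$ by generators and relations. They proved that these are the universal finite--dimensional highest weight modules and that they factor as tensor products over points of $\bc^\times$. The structure of the factors as $\lie g$--modules was found in \cite{CP} for $\lie{sl}_2$, in \cite{CL} for $\lie{sl}_n$, and in \cite{FoL} for all simply--laced $\lie g$. Chari, Fourier and Senesi \cite{CFS} extended this theory to the twisted loop algebras $L^\sigma(\lie g)$. Their main result, Theorem \ref{twisted} below, says that a twisted Weyl module is the restriction of an untwisted one and has the corresponding factorization and universal properties.

The restriction statement rests on an elementary isomorphism between finite--dimensional quotients of $L^\sigma(\lie g)$ and $L(\lie g)$. The work lies in showing that the modules factor through these quotients, and in determining which highest weights occur. In \cite{CFS} this is done using the untwisted theory of \cite{CP}, the root system of the fixed point algebra $\lie g_0$, and the identities of Garland \cite{Ga}. Type $A_{2n}^{(2)}$ needs its own arguments, with further identities from \cite{FV}, \cite{Mi}. A later approach \cite{FKKS}, valid for more general equivariant map algebras, takes restriction as the definition of a twisted Weyl module and relies on the classification of irreducible modules in \cite{NSS}. It is compared with the definition by generators and relations in \cite{FMSe}, \cite{FMSa}, as part of the theory of global Weyl modules.

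Our proof starts from the fact that the principal triple $E,H,F$ of $\lie g$ \cite{Ko} is fixed by $\sigma$. Applying $\ad F$ repeatedly to the elements of $L^\sigma(\lie g)$ of height one produces all elements of height at most zero. Consequently, if a single element $F\otimes f$, with $f\ne0$, kills a highest weight generator, then an ideal of finite codimension kills the whole module. In a Weyl module such an $f$ is found by one commutator calculation. In an arbitrary finite--dimensional module it exists by linear algebra. No generating series identities, rank one subalgebras, Weyl groups or classification results are needed, and the proof has no cases.

As far as we know, this use of the principal triple is new. The other ingredients are not. The calculation in Section \ref{ann} is the simplest instance of Garland's identities. Feigin and Loktev \cite[\S1.3, \S1.4]{FL} applied it to each simple root of an untwisted current algebra, and we follow their route from annihilating ideals to finite--dimensionality and tensor products. Lemma \ref{iso} and the idea of comparing two universal properties come from \cite{CFS}. The appeal to Lie's theorem in Section \ref{univ} is a standard device in the study of evaluation modules.

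Parts (i), (ii) and (v) of Theorem \ref{twisted} are proved using only textbook facts about finite--dimensional Lie algebras. Parts (iii) and (iv) transfer the untwisted character formula of \cite{FoL} to the twisted setting. As in \cite{CFS}, that formula is quoted, and it is the only result on Weyl modules that we quote.

\section{The untwisted loop algebras and the modules $W(\bpi)$}

\subsection{}
Let $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ be a simply--laced complex simple Lie algebra, with Chevalley generators $x_j^\pm,h_j$, simple roots $\alpha_j$ and fundamental weights $\omega_j$, $j\in I$. We write $P^+$ for the set of dominant integral weights, $V(\mu)$ for the irreducible module of highest weight $\mu\in P^+$, and $\bu(\lie a)$ for the enveloping algebra of a Lie algebra $\lie a$. Put $A=\bc[t,t^{-1}]$ and $L(\lie a)=\lie a\otimes A$, and identify $\lie a$ with $\lie a\otimes 1$.

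\subsection{The monoid $\mathcal P^+$}
The $I$--tuples $\bpi=(\pi_j)$ of polynomials in $u$ with constant term one form a monoid $\mathcal P^+$ under multiplication. For $\mu\in P^+$ and $a\in\bc^\times$ put $\bpi_{\mu,a}=((1-au)^{\mu(h_j)})_{j\in I}$. Every $\bpi$ has the form $\prod_{k=1}^\ell\bpi_{\mu_k,a_k}$ with the $a_k$ distinct, and it determines a functional on $L(\lie h)$ by
\begin{equation}\label{lam}
\Lambda_{\bpi}(h\otimes f)=\sum_{k=1}^\ell\mu_k(h)f(a_k).
\end{equation}

\subsection{The modules $W(\bpi)$, $V(\bpi)$}\label{untw}
The Weyl module $W(\bpi)$ is the $L(\lie g)$--module with one generator $w_{\bpi}$ and relations
$$L(\lie n^+)w_{\bpi}=0,\qquad yw_{\bpi}=\Lambda_{\bpi}(y)w_{\bpi},\qquad (x_j^-)^{\deg\pi_j+1}w_{\bpi}=0,$$
for $y\in L(\lie h)$ and $j\in I$. Let $V(\bpi)=\bigotimes_kV(\mu_k)$, where $L(\lie g)$ acts on the $k$th factor by evaluation at $a_k$. This module is irreducible, since evaluation maps $L(\lie g)$ onto $\lie g^{\oplus\ell}$. The tensor product of the highest weight vectors satisfies the relations above, so $V(\bpi)$ is a quotient of $W(\bpi)$.

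\subsection{}
The following result of Fourier and Littelmann is used only in Section \ref{char}. See \cite[Corollary A]{FoL}, together with the passage from current algebras to loop algebras explained there before Corollary C.

\begin{thm}\label{affine}
For $\mu\in P^+$ and $a\in\bc^\times$ there is an isomorphism of $\lie g$--modules
$$W(\bpi_{\mu,a})\cong\bigotimes_{j\in I}W(\bpi_{\omega_j,1})^{\otimes\mu(h_j)}.$$
\end{thm}

\section{The twisted algebras $L^\sigma(\lie g)$ and the modules $W(\bpi^\sigma)$}

\subsection{}
Let $\sigma$ be a diagram automorphism of $\lie g$ of order $m$, so that $\sigma(x_j^\pm)=x^\pm_{\sigma(j)}$, and let $\zeta$ be a primitive $m$th root of unity. \emph{We allow $m=1$}; in that case the definitions below reduce to those of Section 2. Put $R=\bc[t^m,t^{-m}]$. For a $\sigma$--stable subspace $\lie a$ of $\lie g$, let $\lie a_\ep$ be the $\zeta^\ep$--eigenspace of $\sigma$ on $\lie a$ and set
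$$L^\sigma(\lie a)=\bigoplus_{\ep=0}^{m-1}\lie a_\ep\otimes t^{-\ep}R.$$
This is the space of $y\in L(\lie a)$ satisfying $\sigma(y(\zeta t))=y(t)$. The twisted loop algebra $L^\sigma(\lie g)$ is a Lie algebra over $R$.

The algebra $\lie g_0=\lie n_0^-\oplus\lie h_0\oplus\lie n_0^+$ is simple. Its Chevalley generators $x^\pm_{i,0},h_{i,0}$ are indexed by a set $I_0\subset I$ of representatives of the $\sigma$--orbits \cite[\S8.3]{Kac}. For $i\in I_0$ and $k\in\bz$ define
$$d_i=m,\quad h_i[k]=h_i\otimes t^{mk}\quad\text{if }\sigma(i)=i,\qquad
d_i=1,\quad h_i[k]=\sum_{\ep=0}^{m-1}\zeta^{\ep k}h_{\sigma^\ep(i)}\otimes t^k\quad\text{if }\sigma(i)\ne i.$$
The $h_i[k]$ form a basis of $L^\sigma(\lie h)$. Let $(\varpi_i)$ be the basis of $\lie h_0^*$ dual to $(h_i[0])$, and let $P_\sigma^+$ be its $\bz_+$--span. The $\varpi_i$ are the fundamental weights of $\lie g_0$, except that in type $A_{2n}^{(2)}$ the weight $\varpi_n$ attached to the short simple root is twice the fundamental weight.

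\subsection{The monoid $\mathcal P_\sigma^+$}
Let $\mathcal P_\sigma^+$ consist of the $I_0$--tuples of polynomials in $u$ with constant term one. For $\lambda=\sum_im_i\varpi_i\in P^+_\sigma$ and $a\in\bc^\times$ put
$$\bpi^\sigma_{\lambda,a}=\bigl((1-a^{d_i}u)^{m_i}\bigr)_{i\in I_0}.$$
Grouping linear factors shows that every $\bpi^\sigma\in\mathcal P^+_\sigma$ has a \emph{standard decomposition}
\begin{equation}\label{standard}
\bpi^\sigma=\prod_{k=1}^\ell\bpi_k^\sigma,\qquad
\bpi^\sigma_k=\prod_{\ep=0}^{m-1}\bpi^\sigma_{\lambda_{k,\ep},\zeta^\ep a_k},\qquad a_1^m,\dots,a_\ell^m\ \text{ distinct}.
\end{equation}
If the $i$th entry of $\bpi^\sigma$ is $\prod_\nu(1-z_{i,\nu}u)$ with all $z_{i,\nu}\ne0$, we define a functional on $L^\sigma(\lie h)$ by
$$\Lambda_{\bpi^\sigma}(h_i[k])=\sum_\nu z_{i,\nu}^k,\qquad i\in I_0,\ k\in\bz.$$
The map $\bpi^\sigma\mapsto\Lambda_{\bpi^\sigma}$ takes products to sums, and $\lambda_{\bpi^\sigma}=\Lambda_{\bpi^\sigma}|_{\lie h_0}$ lies in $P_\sigma^+$.

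\subsection{The set $\boi(\bpi^\sigma)$}
Let $\bor:\mathcal P^+\to\mathcal P^+_\sigma$ be the homomorphism of monoids with
$$\bor(\bpi_{\omega_{\sigma^\ep(i)},a})=\bpi^\sigma_{\varpi_i,\zeta^\ep a},\qquad i\in I_0,\ \ 0\le\ep<m,\ \ a\in\bc^\times.$$
Then
\begin{equation}\label{restrict}
\Lambda_{\bor(\bpi)}=\Lambda_{\bpi}|_{L^\sigma(\lie h)},
\end{equation}
because for $\bpi=\bpi_{\omega_{\sigma^\ep(i)},a}$ both sides send $h_{i'}[k]$ to $\delta_{i,i'}(\zeta^\ep a)^{d_ik}$. If $\lambda_\ep=\sum_im_{\ep,i}\varpi_i\in P_\sigma^+$ for $0\le\ep<m$, then
\begin{equation}\label{orbit}
\prod_{\ep=0}^{m-1}\bpi^\sigma_{\lambda_\ep,\zeta^\ep a}=\bor(\bpi_{\mu,a}),\qquad\text{where }\ \mu=\sum_{\ep,i}m_{\ep,i}\,\omega_{\sigma^\ep(i)}.
\end{equation}
Call $\bpi\in\mathcal P^+$ \emph{admissible} if it can be written as $\prod_k\bpi_{\mu_k,a_k}$ with the $a_k^m$ distinct. Let $\boi(\bpi^\sigma)$ be the set of admissible $\bpi$ with $\bor(\bpi)=\bpi^\sigma$. It is nonempty by \eqref{standard} and \eqref{orbit}.

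\subsection{The modules $W(\bpi^\sigma)$, $V(\bpi^\sigma)$}
A nonzero vector $v$ of an $L^\sigma(\lie g)$--module is a \emph{highest weight vector of weight $\Lambda$} if $L^\sigma(\lie n^+)v=0$ and $yv=\Lambda(y)v$ for all $y\in L^\sigma(\lie h)$. The Weyl module $W(\bpi^\sigma)$ has one generator $w=w_{\bpi^\sigma}$ and relations
$$L^\sigma(\lie n^+)w=0,\qquad yw=\Lambda_{\bpi^\sigma}(y)w,\qquad (x^-_{i,0})^{\lambda_{\bpi^\sigma}(h_{i,0})+1}w=0,$$
for $y\in L^\sigma(\lie h)$ and $i\in I_0$. In \cite[\S3.6]{CFS} the middle relation is split into its restriction to $\lie h_0$ and the equations
$$\exp\Bigl(-\sum_{k\ge1}h_i[\pm k]\,\frac{u^k}k\Bigr)w=\prod_\nu(1-z_{i,\nu}^{\pm1}u)\,w.$$
Taking logarithms shows that the two forms agree. Our normalizations are chosen to give the eigenvalues of $L^\sigma(\lie h)$ recorded there.

In a finite--dimensional module the last relation follows from the first two, by the representation theory of $\lie{sl}_2$. Hence:
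\begin{itemize}
\item[(U)] \emph{If $v$ is a highest weight vector of weight $\Lambda_{\bpi^\sigma}$ in a finite--dimensional module $V$, then $w_{\bpi^\sigma}\mapsto v$ defines a homomorphism $W(\bpi^\sigma)\to V$.}
\end{itemize}
Taking $V=V(\bpi)$ with $\bpi\in\boi(\bpi^\sigma)$ and using \eqref{restrict}, we see that $w\ne0$. By the PBW theorem $W(\bpi^\sigma)=\bu(L^\sigma(\lie n^-))w$, so $w$ spans the $\lie h_0$--weight space of weight $\lambda_{\bpi^\sigma}$. Therefore $W(\bpi^\sigma)$ has a unique irreducible quotient $V(\bpi^\sigma)$.

\subsection{The main theorem}
The following is \cite[Theorem 2]{CFS}.

\begin{thm}\label{twisted}
Let $\bpi^\sigma\in\mathcal P_\sigma^+$ and $a\in\bc^\times$.
\begin{enumerate}
\item For every $\bpi\in\boi(\bpi^\sigma)$ there are isomorphisms of $L^\sigma(\lie g)$--modules
$$W(\bpi^\sigma)\cong W(\bpi),\qquad V(\bpi^\sigma)\cong V(\bpi).$$
\item For every standard decomposition \eqref{standard}, we have $W(\bpi^\sigma)\cong\bigotimes_{k=1}^\ell W(\bpi^\sigma_k)$ as $L^\sigma(\lie g)$--modules.
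\item For $\lambda_0,\dots,\lambda_{m-1}\in P_\sigma^+$ there is an isomorphism of $\lie g_0$--modules
$$W\Bigl(\prod_{\ep=0}^{m-1}\bpi^\sigma_{\lambda_\ep,\zeta^\ep a}\Bigr)\cong\bigotimes_{\ep=0}^{m-1}W(\bpi^\sigma_{\lambda_\ep,\zeta^\ep a}).$$
\item For $\lambda=\sum_im_i\varpi_i\in P^+_\sigma$ there is an isomorphism of $\lie g_0$--modules
$$W(\bpi^\sigma_{\lambda,a})\cong\bigotimes_{i\in I_0}W(\bpi^\sigma_{\varpi_i,1})^{\otimes m_i}.$$
\item If a finite--dimensional $L^\sigma(\lie g)$--module $V$ is generated by a highest weight vector $v$, then $V$ is a quotient of a Weyl module, by a map taking the generator to $v$.
\end{enumerate}
\end{thm}

By the definition of $\varpi_n$, part (iv) includes the formula stated separately in \cite{CFS} for type $A_{2n}^{(2)}$.

\begin{rem}
In \cite{CFS} the symbol $\boi(\bpi^\sigma)$ denotes the whole fibre of $\bor$, and admissibility is imposed by the convention at the end of \S3.5 there. Part (i) fails for every $\bpi$ that is not admissible. Indeed, in the notation of Section \ref{untw} we may then assume that $\mu_1,\mu_2\ne0$ and $a_2=\zeta^\ep a_1$. Since $y(a_2)=\sigma^{-\ep}(y(a_1))$ for $y\in L^\sigma(\lie g)$, the module $V(\mu_1)\otimes V(\mu_2)$ is pulled back from a tensor product of two nontrivial irreducible $\lie g$--modules. Hence $V(\bpi)$ is reducible over $L^\sigma(\lie g)$.
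\end{rem}

\section{Proof of Theorem \ref{twisted}}

\subsection{The principal triple}\label{principal}
Let $H=\sum_{j\in I}c_jh_j$ be the element of $\lie h$ with $\alpha_j(H)=2$ for all $j$, and put
$$E=\sum_{j\in I}c_jx_j^+,\qquad F=\sum_{j\in I}x_j^-.$$
Then $[H,E]=2E$, $[H,F]=-2F$ and $[E,F]=H$. Since $\sigma$ permutes the simple roots, it fixes $H$. Thus $c_{\sigma(j)}=c_j$, and $E,H,F$ all lie in $\lie g_0$.

Let $\lie g(k)$ be the $2k$--eigenspace of $\ad H$. So $\lie g(0)=\lie h$, and for $k\neq0$ the space $\lie g(k)$ is the sum of the root spaces of height $k$. Fix $\kappa$ such that $\lie g(k)=0$ for $|k|\ge\kappa$. The map $\ad F:\lie g(k+1)\to\lie g(k)$ is onto for all $k\le0$. For $k=0$ this holds because $[F,x_j^+]=-h_j$, and for $k<0$ it holds in any finite--dimensional $\lie{sl}_2$--module. As this map commutes with $\sigma$, it is onto on each eigenspace of $\sigma$. Writing $L_k=L^\sigma(\lie g(k))$, we obtain
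\begin{equation}\label{onto}
(\ad F)^{k+1}L_1=L_{-k},\qquad k\ge0.
\end{equation}

\begin{lem}
Let $V$ be an $L^\sigma(\lie g)$--module generated by a highest weight vector $v$. If $f\in R$ and $(F\otimes f)v=0$, then the ideal $f^\kappa L^\sigma(\lie g)$ annihilates $V$.
\end{lem}

\begin{proof}
The elements of $L^\sigma(\lie g)$ that kill $v$ form a subalgebra, which contains $F\otimes f$ and all $L_k$ with $k>0$. By \eqref{onto} it contains
$$(\ad(F\otimes f))^{k+1}L_1=f^{k+1}L_{-k},\qquad 0\le k<\kappa.$$
So $f^\kappa L^\sigma(\lie g)$ kills $v$. The vectors killed by an ideal form a submodule, and the lemma follows.
\end{proof}

\subsection{Annihilating ideals for $W(\bpi^\sigma)$}\label{ann}
Given $a_1,\dots,a_\ell\in\bc^\times$ with distinct $m$th powers, we write from now on
$$p=\prod_{k=1}^\ell(t-a_k)\in A,\qquad q=\prod_{k=1}^\ell(t^m-a_k^m)\in R.$$

\begin{prop}
Let $\bpi^\sigma=\bor\bigl(\prod_k\bpi_{\mu_k,a_k}\bigr)$. Then $q^NL^\sigma(\lie g)$ annihilates $W(\bpi^\sigma)$ for all large $N$, and $W(\bpi^\sigma)$ is finite--dimensional.
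\end{prop}

\begin{proof}
Put $w=w_{\bpi^\sigma}$ and $s=\lambda_{\bpi^\sigma}(H)$. The defining relations include those of the irreducible $\lie g_0$--module of highest weight $\lambda_{\bpi^\sigma}$ \cite[\S21.4]{Hu}, so $\bu(\lie g_0)w$ is finite--dimensional. As $Ew=0$ and $Hw=sw$, it follows that $s\in\bz_+$ and $F^{s+1}w=0$.

Write $X_k=X\otimes q^k$ for $X=E,H,F$ and $k\ge0$. We have $E_1w=0$, and $H_kw=0$ for $k\ge1$ by \eqref{lam} and \eqref{restrict}. The $F_k$ commute with each other, while $[E_1,F_k]=H_{k+1}$ and $[H_k,F_l]=-2F_{k+l}$. Therefore
$$E_1F_{k_1}\cdots F_{k_r}w=-2\sum_{1\le i<j\le r}F_{k_i+k_j+1}\prod_{l\ne i,j}F_{k_l}\,w.$$
In each term on the right, the number of factors has dropped by one and the sum of the indices has risen by one. After $s$ applications of $E_1$ to $F_0^{s+1}w$, every term is therefore $(-2)^sF_sw$, and
$$0=E_1^sF_0^{s+1}w=(-2)^s\prod_{r=2}^{s+1}\binom r2\cdot F_sw.$$
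So $(F\otimes q^s)w=0$, and Lemma \ref{principal} gives the first assertion for $N\ge s\kappa$.

The action thus factors through the finite--dimensional algebra $\lie l=L^\sigma(\lie g)/q^NL^\sigma(\lie g)$. The eigenvalues of $\ad H$ on the image of $L^\sigma(\lie n^-)$ in $\lie l$ are negative even integers. By the PBW theorem, $H$ is diagonalizable on $W(\bpi^\sigma)$, with finite--dimensional eigenspaces and eigenvalues in $s-2\bz_+$. On the other hand, $W(\bpi^\sigma)$ is the union of the finite--dimensional $\lie g_0$--modules $\bu_{\le k}(\lie l)\bu(\lie g_0)w$, where $\bu_{\le k}$ is the PBW filtration. Hence the set of eigenvalues of $H$ is symmetric about $0$, and so it is finite.
\end{proof}

Taking $m=1$, we also have that $W(\prod_k\bpi_{\mu_k,a_k})$ is finite--dimensional and is annihilated by $p^NL(\lie g)$ for all large $N$.

\subsection{}\label{iso}
Next we compare the quotients of the two loop algebras.

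\begin{lem}
For $N\ge1$ and any $\sigma$--stable subalgebra $\lie a$ of $\lie g$, inclusion induces an isomorphism
$$L^\sigma(\lie a)/q^NL^\sigma(\lie a)\longrightarrow L(\lie a)/p^NL(\lie a).$$
\end{lem}

\begin{proof}
Since $p$ divides $q$, there is a natural map $R/q^NR\to A/p^NA$. If $f(t^m)$ vanishes to order at least $N$ at $a_k$, then $f$ does so at $a_k^m$, because $t^m$ has nonzero derivative at $a_k$. As the $a_k^m$ are distinct, the map is injective. Both sides have dimension $\ell N$, so it is bijective. Now multiply by the unit $t^{-\ep}$, tensor with $\lie a_\ep$ and sum over $\ep$.
\end{proof}

Apply the lemma to $\lie a=\lie g,\lie n^+,\lie h$. It shows that restriction identifies the $L(\lie g)$--modules killed by $p^NL(\lie g)$ with the $L^\sigma(\lie g)$--modules killed by $q^NL^\sigma(\lie g)$, and that the two actions have the same submodules and the same highest weight vectors. The weight of such a vector for $L(\lie g)$ is the unique extension of its weight for $L^\sigma(\lie g)$ that vanishes on $p^NL(\lie h)$.

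\subsection{Proof of (i)}
Write $\bpi=\prod_k\bpi_{\mu_k,a_k}$ with the $a_k^m$ distinct. By Proposition \ref{ann}, both $W(\bpi)$ and $W(\bpi^\sigma)$ are finite--dimensional, and for large $N$ the identification above applies to both. The functional $\Lambda_{\bpi}$ extends $\Lambda_{\bpi^\sigma}$ and vanishes on $pL(\lie h)$. So each of the two modules is generated, over either algebra, by a highest weight vector whose weight is $\Lambda_{\bpi}$ for $L(\lie g)$ and $\Lambda_{\bpi^\sigma}$ for $L^\sigma(\lie g)$. Property (U), for $L^\sigma(\lie g)$ and for $L(\lie g)$, gives surjections
$$W(\bpi^\sigma)\to W(\bpi)\to W(\bpi^\sigma).$$
By dimension they are isomorphisms. The quotient $V(\bpi)$ stays irreducible over $L^\sigma(\lie g)$, and hence it is $V(\bpi^\sigma)$.\qed

\subsection{Proof of (ii)}
Put $q_k=t^m-a_k^m$ and $\Lambda_k=\Lambda_{\bpi_k^\sigma}$. By \eqref{orbit} and \eqref{restrict}, $\Lambda_k$ vanishes on $q_kL^\sigma(\lie h)$. By Proposition \ref{ann}, for large $N$ the algebra $L^\sigma(\lie g)$ acts on $W(\bpi_k^\sigma)$ through $\lie l_k=L^\sigma(\lie g)/q_k^NL^\sigma(\lie g)$, and on $W(\bpi^\sigma)$ through
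$$L^\sigma(\lie g)/q^NL^\sigma(\lie g)\cong\lie l_1\oplus\dots\oplus\lie l_\ell.$$
Here we have used the Chinese remainder theorem in $R$.

Thus $\bigotimes_kW(\bpi_k^\sigma)$ is an outer tensor product for this direct sum, and it is generated by $\bigotimes_kw_{\bpi_k^\sigma}$. This is a highest weight vector of weight $\sum_k\Lambda_k=\Lambda_{\bpi^\sigma}$, so (U) gives a surjection $W(\bpi^\sigma)\to\bigotimes_kW(\bpi_k^\sigma)$.

Conversely, $w=w_{\bpi^\sigma}$ is a highest weight vector of weight $\Lambda_k$ for the summand $\lie l_k$, since the $\Lambda_j$ with $j\ne k$ vanish on its Cartan part. By (U), $\bu(\lie l_k)w$ is a quotient of $W(\bpi^\sigma_k)$. The summands commute, so $u_1w\otimes\dots\otimes u_\ell w\mapsto u_1\cdots u_\ell w$ is a well--defined surjection $\bigotimes_k\bu(\lie l_k)w\to W(\bpi^\sigma)$. Hence $\dim W(\bpi^\sigma)\le\prod_k\dim W(\bpi_k^\sigma)$, and the first surjection is an isomorphism.\qed

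\subsection{Proof of (iii) and (iv)}\label{char}
By Theorem \ref{affine} for a fundamental weight, followed by (i), we have
$$W(\bpi_{\omega_{\sigma^\ep(i)},1})\cong_{\lie g}W(\bpi_{\omega_{\sigma^\ep(i)},\zeta^{-\ep}})\cong_{\lie g_0}W(\bpi^\sigma_{\varpi_i,1}).$$
In the notation of \eqref{orbit}, part (i) and Theorem \ref{affine} now give
$$W\Bigl(\prod_\ep\bpi^\sigma_{\lambda_\ep,\zeta^\ep a}\Bigr)\cong_{\lie g_0}W(\bpi_{\mu,a})\cong_{\lie g_0}\bigotimes_{\ep}\bigotimes_{i\in I_0}W(\bpi^\sigma_{\varpi_i,1})^{\otimes m_{\ep,i}}.$$
When $\lambda_\ep=0$ for all $\ep\ne0$, this is (iv). In general, (iv) identifies the inner product on the right with $W(\bpi^\sigma_{\lambda_\ep,\zeta^\ep a})$, which proves (iii).\qed

\subsection{Proof of (v)}\label{univ}
Since $R$ is infinite--dimensional and $V$ is not, $(F\otimes f)v=0$ for some nonzero $f\in R$. Let $a_1^m,\dots,a_\ell^m$ be the distinct nonzero roots of $f$ as a Laurent polynomial in $t^m$. For large $N$, the element $f^\kappa$ divides $q^N$ in $R$, so $q^NL^\sigma(\lie g)$ annihilates $V$ by Lemma \ref{principal}. By Section \ref{iso}, the action extends to $L(\lie g)/p^NL(\lie g)$, and $v$ is a highest weight vector of some weight $\Lambda\in L(\lie h)^*$.

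The subalgebra $\lie n^-+pL(\lie g)$ has solvable image in $\End V$, since the image of its ideal $pL(\lie g)$ is nilpotent. By Lie's theorem, its commutators act nilpotently. Among them are the elements
$$h_j\otimes pb=[x_j^+\otimes pb,\,x_j^-],\qquad j\in I,\ b\in A.$$
Hence $\Lambda$ vanishes on $pL(\lie h)$, which means that $\Lambda(h\otimes b)=\sum_k\mu_k(h)b(a_k)$ for some $\mu_k\in\lie h^*$.

Let $e_k$ be the idempotent of $A/p^NA$ with $e_k(a_l)=\delta_{k,l}$. Then $\lie g\otimes e_k$ is a copy of $\lie g$ acting on $V$, for which $v$ is a highest weight vector of weight $\mu_k$. So $\mu_k\in P^+$, and $\Lambda=\Lambda_{\bpi}$ with $\bpi=\prod_k\bpi_{\mu_k,a_k}$. By \eqref{restrict}, the weight of $v$ for $L^\sigma(\lie g)$ is $\Lambda_{\bor(\bpi)}$, and (U) gives the required surjection $W(\bor(\bpi))\to V$.\qed

\begin{thebibliography}{FKKS}

\bibitem[CFS]{CFS} V.~Chari, G.~Fourier and P.~Senesi, {\em Weyl modules for the twisted loop algebras}, J. Algebra 319 (2008), 5016--5038. Section numbers refer to arXiv:0704.3819.

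\bibitem[CL]{CL} V.~Chari and S.~Loktev, {\em Weyl, Demazure and fusion modules for the current algebra of $\lie{sl}_{r+1}$}, Adv. Math. 207 (2006), 928--960.

\bibitem[CP]{CP} V.~Chari and A.~Pressley, {\em Weyl modules for classical and quantum affine algebras}, Represent. Theory 5 (2001), 191--223.

\bibitem[FL]{FL} B.~Feigin and S.~Loktev, {\em Multi-dimensional Weyl modules and symmetric functions}, Comm. Math. Phys. 251 (2004), 427--445; arXiv:math/0212001.

\bibitem[FV]{FV} T.~Fisher-Vasta, {\em Presentations of $\bz$--forms for the universal enveloping algebras of affine Lie algebras}, Ph.D. thesis, University of California, Riverside, 1999.

\bibitem[FKKS]{FKKS} G.~Fourier, T.~Khandai, D.~Kus and A.~Savage, {\em Local Weyl modules for equivariant map algebras with free abelian group actions}, J. Algebra 350 (2012), 386--404; arXiv:1103.5766.

\bibitem[FoL]{FoL} G.~Fourier and P.~Littelmann, {\em Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions}, Adv. Math. 211 (2007), 566--593; arXiv:math/0509276.

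\bibitem[FMSa]{FMSa} G.~Fourier, N.~Manning and A.~Savage, {\em Global Weyl modules for equivariant map algebras}, Int. Math. Res. Not. (2015), 1794--1847; arXiv:1303.4437.

\bibitem[FMSe]{FMSe} G.~Fourier, N.~Manning and P.~Senesi, {\em Global Weyl modules for the twisted loop algebra}, Abh. Math. Semin. Univ. Hambg. 83 (2013), 53--82; arXiv:1110.2752.

\bibitem[Ga]{Ga} H.~Garland, {\em The arithmetic theory of loop algebras}, J. Algebra 53 (1978), 480--551.

\bibitem[Hu]{Hu} J.~E.~Humphreys, {\em Introduction to Lie algebras and representation theory}, Springer, 1972.

\bibitem[Kac]{Kac} V.~G.~Kac, {\em Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[Ko]{Ko} B.~Kostant, {\em The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959), 973--1032.

\bibitem[Mi]{Mi} D.~Mitzman, {\em Integral bases for affine Lie algebras and their universal enveloping algebras}, Contemp. Math. 40, Amer. Math. Soc., 1985.

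\bibitem[NSS]{NSS} E.~Neher, A.~Savage and P.~Senesi, {\em Irreducible finite-dimensional representations of equivariant map algebras}, Trans. Amer. Math. Soc. 364 (2012), 2619--2646.

\end{thebibliography}
\end{document}
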